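# Loss of Orientational Order in Vortex Lattices of Binary Bose-Einstein Condensates under Arbitrarily Weak Random Pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground states of a miscible, rotating two-component Bose-Einstein condensate (BEC) in a Gaussian random potential common to both components. Simulations of finite clouds show two-step melting of the vortex lattice, with an orientationally ordered intermediate regime. We determine the fate of this picture in the thermodynamic limit of the full two-dimensional Gross-Pitaevskii theory. For every nonzero disorder strength, we prove that all states of minimal energy density have the same local statistics, and that these statistics are isotropic. Hence neither component has long-range sixfold or fourfold orientational order. Local averages vary continuously with the rotational frequency, the disorder strength and the inter-component interaction, so no first-order structural transition survives. The same statistics describe large harmonically trapped clouds.

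## I. Introduction

The inter-component interaction gives rotating binary BECs a sequence of vortex lattices, including triangular, rhombic, square and rectangular ones [1,2]. Luo and Wei recently proved this sequence for the lowest-Landau-level lattice model, including a discontinuous transition at the coupling ratio $\delta\approx0.172$ [3]. For a clean single-component cloud in rapid rotation, Di Fratta and Slastikov proved that one crystal orientation extends through the bulk [4].

Random pinning of vortices in BECs has mainly been studied numerically [5–7]. For binary BECs, Kuiri, Mithun and Dey [8] found that positional order is lost first and orientational order later, as either the rotational frequency or $\delta$ increases. They identified the intermediate regime by six surviving peaks in the structure factor. They also noted that their clouds were too small to settle the long-distance behaviour of the orientational correlation function $g_6(r)$.

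The question is an old one for superconductors. The arguments of Larkin and of Imry and Ma predict that weak pinning destroys positional order [9]. Chudnovsky proposed that orientational order survives [10], while Toner argued from an elastic theory with dislocations that it does not [11]. The closest rigorous results are the Aizenman–Wehr theorem [12], its quantitative form [13] and its adaptation to a lattice gas [14]. They control the quantity to which the disorder couples. Here that quantity is the total density, whose average determines neither bond angles nor the relative arrangement of the components.

In this paper we control every local observable of the two densities. We first show, in the manner of [12], that competing ground states have the same mean response to any added impurity potential. We then construct impurity potentials that act as weakly coupled nonlinear networks, and show that the responses to them determine the entire distribution of the state. No lattice ansatz, elastic approximation or Landau-level projection is used.

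## II. Theoretical model of the disordered binary BEC and main result

We take equal masses and equal intra-component couplings, as in [8], and set $\hbar=m=1$. Write $\psi=(\psi_1,\psi_2)$, $\rho_j=|\psi_j|^2$, $\rho=\rho_1+\rho_2$ and $s=\rho_1-\rho_2$. In the rotating frame the bulk energy density is

$$
e(\psi)=\tfrac12|D\psi|^2+(V-\mu)\rho+U(\psi),\qquad U=\tfrac g2(\rho_1^2+\rho_2^2+2\delta\rho_1\rho_2), \tag{1}
$$

where $D=\nabla-iA$ and $A=\Omega(-x_2,x_1)$. Throughout, $g,\Omega>0$, $0<\delta<1$ and $\mu\in\mathbb R$. Thus $U$ is convex and $U\ge g\rho^2/4$. The residual trap $\frac12(\omega_\perp^2-\Omega^2)|x|^2$ is restored in Sec. V C. The coupled Gross-Pitaevskii equations are

$$
D^2\psi_j=2(V-\mu+U_j)\psi_j,\qquad U_j=g(\rho_j+\delta\rho_{3-j}). \tag{2}
$$

The pinning potential is

$$
V=w*\xi,\qquad w(x)=V_0e^{-4|x|^2/\sigma^2},\qquad V_0,\sigma>0, \tag{3}
$$

where $\xi$ is white noise. This is the limit of the random potential of [8] when the impurity spacing and amplitudes tend to zero in proportion. We denote expectation by $\mathbb E$.

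Two states are *equivalent* if they differ by constant phases of the components and possibly by their exchange. An *observable* $O$ is a bounded real function of $(\rho_1,\rho_2)$ on a fixed disc, continuous in $L^1$ and symmetric under exchange. Its translate to $x$ is $O_x$. In a square $\Lambda_L$ of side $L$ with hard walls we put $\bar O=L^{-2}\int_{\Lambda_L}O_x\,dx$.

A *stationary ground state* is a random pair $(V,\psi)$ on the plane such that no compactly supported change of $\psi$ lowers the energy and the law of $(V,\rho_1,\rho_2)$ is translation invariant.

**Theorem.** *The following hold for every $V_0>0$.*

*(a) Stationary ground states exist. If the component labels are assigned at random, they all give the same law for $(\rho_1,\rho_2)$, whose average we denote by $\langle\cdot\rangle$. For any states in $\Lambda_L$ whose excess energy per unit area tends to zero in probability, $\bar O\to\langle O\rangle$ in probability.*

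*(b) This law is invariant under rotations. Let $\Psi$ be a square-integrable function of $(\rho_1,\rho_2)$ that is multiplied by $e^{ik\theta}$, $k\neq0$, under rotation by $\theta$. Then*

$$
\langle\Psi\rangle=0,\qquad \lim_{|x|\to\infty}\langle\Psi_x\Psi_0^*\rangle=0. \tag{4}
$$

*Moreover, neither density has a Bragg peak at nonzero wave vector.*

*(c) Every $\langle O\rangle$ is continuous in $(\delta,\Omega,\mu,g,V_0)$. The ground-state energy per unit area is continuously differentiable in $\delta$ and in $\mu$, with derivatives $g\langle\rho_1\rho_2\rangle$ and $-\langle\rho\rangle$.*

For example, let $\Psi$ be the mean of $e^{6i\theta_b}$ over the Delaunay bonds $b$ of one component with midpoints in the unit disc, set to zero when undefined. Then (4) says that $g_6(r)\to0$. Taking $k=4$ excludes square order.

## III. Analytical details

We use the Cameron–Martin formula and the Gaussian Poincaré inequality [15]. We also use unique continuation [16]: if $|\Delta u|\le C(|u|+|\nabla u|)$ locally on a connected open set and $u$ vanishes on an open subset, then $u\equiv0$.

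### A. Local bounds and the thermodynamic limit

Fix an observable $O$. For $|h|\le1$, let $E_L(h)$ be the minimum over $H^1_0(\Lambda_L;\mathbb C^2)$ of

$$
\int e(\psi)\,dx+hL^2\bar O(\psi). \tag{5}
$$

**Lemma 1.** *If the energy of $\psi$ is within $K$ of the infimum, then for every $y$*

$$
\int_{|x-y|<1}(|D\psi|^2+\rho^2)\le CK+C\int_{|x-y|<2}(1+V^2). \tag{6}
$$

*This holds for walls of any shape and any $V\in L^2_{\rm loc}$. It also holds if a disc is omitted from the energy integral and from the left side of (6).*

*Proof.* Choose a smooth $0\le\theta\le\pi/2$ equal to $\pi/2$ on the smaller disc and supported in the larger one, with $|\nabla\theta|^2\le C\sin\theta$. We have
$$|D(\psi\cos\theta)|^2+|D(\psi\sin\theta)|^2=|D\psi|^2+|\nabla\theta|^2\rho$$
and $1-\cos^4\theta\ge\sin^2\theta$. Young's inequality then gives

$$
e(\psi)-e(\psi\cos\theta)\ge\tfrac12|D(\psi\sin\theta)|^2+\tfrac g8\rho^2\sin^2\theta-C(1+V^2). \tag{7}
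$$

Integrate over the larger disc. The last term of (5) changes by at most $C$. ∎

The same proof gives (6) with $K=0$ for ground states on the plane. By (6), we can *cut* a minimizer along a square of side $\ell$, multiplying it by a cutoff that vanishes on the perimeter, at mean energy cost at most $C\ell$.

Gluing minimizers of smaller squares gives
$$\limsup_{M\to\infty}\mathbb EE_M/M^2\le\mathbb EE_L/L^2+C/L.$$
Also $e\ge-(\mu-V)_+^2/g$, so $\mathbb EE_L/L^2$ converges. The Poincaré inequality and (6) give

$$
\operatorname{Var}E_L(h)\le\mathbb E\|w*\rho\|_2^2\le CL^2. \tag{8}
$$

Hence $E_L(h)/L^2$ converges in mean square to a deterministic concave function $\varepsilon(h)$. Our main task is to prove $\varepsilon'(0+)=\varepsilon'(0-)$.

### B. The energy seen from a typical point

The following construction is a version of the metastate of [12]. Choose $h_n\downarrow0$ such that $\varepsilon$ is differentiable at $\pm h_n$. By concavity, we can let $L_n\to\infty$ so fast that minimizers $\psi_n^\pm$ for $E_{L_n}(\pm h_n)$ satisfy $\mathbb E\bar O\to\varepsilon'(0\pm)$.

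Move the origin to an independent uniform point $x_n\in\Lambda_{L_n}$, with the corresponding gauge transformation. Let $H_n$ be the resulting functional (5) minus its minimum, set to $+\infty$ on inadmissible states. We suppress the sign $\pm$.

Along a subsequence, the following converge jointly in law:

- $x_n/L_n$ and the shifted potential, the latter locally uniformly;
- $\psi_n$ in $L^2_{\rm loc}$, by Lemma 1;
- the infima of $H_n$, with values in $[0,\infty]$, over a countable base of open sets of $L^2_{\rm loc}$.

By Skorokhod's theorem we may assume almost sure convergence. Convergence of these infima implies $\Gamma$-convergence to a lower semicontinuous functional $H$ [17]. That is, $H(\phi)\le\liminf H_n(\phi_n)$ whenever $\phi_n\to\phi$, and $H_n(\phi_n)\to H(\phi)$ for some recovery sequence. Sequences of bounded energy are bounded in $H^1_{\rm loc}$ by Lemma 1.

The limit $\psi$ of $\psi_n$ satisfies $H(\psi)=\min H=0$. The law of $(V,\rho_1,\rho_2)$ is translation invariant, and

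$$
\mathbb E^\pm O(\psi)=\varepsilon'(0\pm). \tag{9}
$$

If $\phi'-\phi\in H^1$ has compact support, then

$$
H(\phi')=H(\phi)+\int[e(\phi')-e(\phi)]. \tag{10}
$$

To see this, add $\phi'-\phi$ to a recovery sequence for $\phi$. The change in kinetic energy is affine in $D\phi_n$ and so converges. The other terms converge by compact embedding and because $h_n\to0$. This gives "$\le$", and symmetry gives equality.

Let $B$ be empty or a closed disc with rational centre and radius. By (10), $H_B=H-\int_Be$ depends only on the state outside $B$. By (7), with $\cos\theta=0$ on $B$, it is bounded below by a constant depending only on $V$ and $B$. For compactly supported $W\in L^2$ define the responses

$$
F_B(W)=\min\Big(H_B+\int_{B^c}W\rho\Big),\qquad F=F_\emptyset .
$$

Define $H_{n,B}$ and $F_{n,B}$ likewise, using infima.

We claim that the minimum is attained and that $F_{n,B}(W)\to F_B(W)$. Recovery sequences and weak lower semicontinuity of $\int_Be$ give the upper bound. For the lower bound, extend near-minimizers $\phi_n$ into $B$ with bounded $H^1$ norm and take a weak limit $\phi$. Replace $\phi_n$ by $\phi_n+\zeta(\phi-\phi_n)$, where $0\le\zeta\le1$ is a cutoff equal to one on $B$. By convexity and lower semicontinuity of the kinetic term, the exterior energy rises by at most $o(1)$. The new states equal $\phi$ on $B$, so $H_B(\phi)\le\liminf H_{n,B}(\phi_n)$. Applied to $H$ itself, this argument shows that $H_B$ is weakly lower semicontinuous, which proves the claim.

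Finally, let $\|W\|_*$ be the sum of the $L^2$ norms of $W$ over the unit squares of a grid. On bounded sets of this norm, Lemma 1 gives

$$
\big(\mathbb E|F_{n,B}(W)-F_{n,B}(W')|^2\big)^{1/2}\le C\|W-W'\|_* . \tag{11}
$$

Similarly, for $W$ supported in a fixed compact set, $F$ is locally Lipschitz in $L^2$ with constants depending only on $V$.

## IV. Effect of added impurities or pinning centers

### A. Effect of a single impurity

**Lemma 2.** *For almost every $V$, and simultaneously for all compactly supported $W\in L^2$,*

$$
\mathbb E^+[F(W)\mid V]=\mathbb E^-[F(W)\mid V]. \tag{12}
$$

The proof combines the surface bound of [12] with a choice of scale by orthogonal expansion, an idea due to Chatterjee [18].

*Proof.* First let $W=w*\eta$, with $\eta\in L^2$ supported in a square of side $d$. Let $\eta_i$ and $W_i$ be the translates to the $N$ points in $\Lambda_{L_n}$ of a grid of spacing $d$. The variables $Z_i=\exp(\int\eta_i\xi-\|\eta\|_2^2/2)$ are independent, with mean one and a common variance $v$. Put

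$$
Q(V)=E_{L_n}(h_n)-E_{L_n}(-h_n),\qquad c_S=\mathbb E\Big[Q\prod_{i\in S}(Z_i-1)\Big].
$$

The Cameron–Martin formula, Bessel's inequality and (8) give

$$
\mathbb EQ\Big(V+\sum_{i\in T}W_i\Big)=\sum_{S\subset T}c_S,\qquad \sum_{S\ne\emptyset}v^{-|S|}c_S^2\le CN. \tag{13}
$$

Suppose $T$ lies in a block of at most $\ell\times\ell$ grid points. Cut the minimizers around the block. Drop the Gaussian tails of the $W_i$ outside it, and the effect of the interior state on the $h_n$ term. The mean error is at most $C(\ell+h_n\ell^2)$. The interior minimum is now independent of the sign, and the exterior minimum is independent of $T$. Hence $|\sum_{\emptyset\ne S\subset T}c_S|\le C(\ell+h_n\ell^2)$.

Include each point of the block in $T$ independently with probability $p=K/\ell$. Averaging gives

$$
\Big|\sum_{\emptyset\ne S\subset\text{block}}p^{|S|}c_S\Big|\le C(\ell+h_n\ell^2). \tag{14}
$$

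Fix integers $J\ge K\ge2$. For some $\ell\in\{J,J^2,\dots,J^J\}$, the sets with diameter in $(\ell/J,\ell]$ contribute at most $CN/J$ to the last sum in (13). Here diameters are measured in the maximum norm, in grid units. Partition the grid into $O(N/\ell^2)$ blocks.

The sum of $(vp^2)^{|S|}$ over nonempty sets contained in one of the blocks is at most $CN\ell^{-2}e^{vK^2}=C_KNp^2$. Restricted to $|S|\ge2$ and diameter at most $\ell/J$, it is at most $CN(\ell/J)^2p^4e^{vK^2}=C_KNp^2/J^2$.

Sum (14) over the blocks. Apply Cauchy–Schwarz to the terms with $|S|\ge2$, separately in the two ranges of diameter. Dividing by $pN$ yields

$$
\Big|\frac1N\sum_ic_{\{i\}}\Big|\le\frac{C(1+h_nJ^J)}K+\frac{C_K}{\sqrt J}.
$$

Average over the offset of the grid, and let $n$, $J$ and $K$ tend to infinity in that order. This gives

$$
\mathbb E^+F_n(W)-\mathbb E^-F_n(W)\to0. \tag{15}
$$

Since $\hat w$ has no zeros, every Schwartz function with compactly supported Fourier transform is $w*\eta$ for a Schwartz function $\eta$. Truncating $\eta$ shows that the potentials used above are dense for $\|\cdot\|_*$. By (11), Eq. (15) therefore holds whenever $\|W\|_*<\infty$.

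For $u\in C_c^\infty$, put $Z=e^{\int uV}/\mathbb Ee^{\int uV}$ and $W_u=w*w*u$. Then
$$\mathbb E[ZF_n(W)]=\mathbb E[F_n(W+W_u)-F_n(W_u)].$$
By (15) and the uniform integrability from (11), $\mathbb E^+[ZF(W)]=\mathbb E^-[ZF(W)]$. These $Z$ span a dense subspace of the square-integrable functions of $V$. This proves (12) for a countable dense set of $W$, and continuity gives the rest. ∎

### B. Absence of local degeneracy

The next statement resembles the Hohenberg–Kohn theorem, but applies to arbitrary solutions.

**Lemma 3.** *For almost every $V$, two solutions of (2) on a connected open set with the same total density are equivalent. A solution with $\rho_1=\rho_2$ on an open subset satisfies $\psi_2=e^{i\alpha}\psi_1$ throughout.*

*Proof.* List the components of two solutions, which are smooth, as $\psi_a$ with $a=1,\dots,4$. For real constants $c_a$ write $(u,v)=\sum_ac_a\operatorname{Re}u_a^*v_a$, and set

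$$
M_{kl}=(D_k\psi,D_l\psi),\qquad I=\sum_ac_a\rho_aU_a .
$$

We first prove that

$$
(\psi,\psi)\equiv0\quad\Longrightarrow\quad M\equiv0,\quad I\equiv0. \tag{16}
$$

Differentiating the hypothesis gives $(\psi,D_k\psi)=0$ and $(\psi,D_lD_k\psi)=-M_{kl}$. By (2), $\operatorname{tr}M+2I=0$. Since $[D_1,D_2]$ is constant, (2) also gives

$$
\Delta\operatorname{tr}M=2\sum_{k,l}(D_lD_k\psi,D_lD_k\psi)+4V\operatorname{tr}M+\cdots,\qquad \Delta I=8VI+\cdots .
$$

The omitted terms are polynomials in $\psi$, $D\psi$ and their conjugates. Apply $\Delta$ again, using (2) whenever $D^2$ acts on a single factor. The terms containing second derivatives of $V$ are $-8\sum M_{kl}\partial_k\partial_lV+4\operatorname{tr}M\,\Delta V$ and $8I\Delta V$, respectively. Therefore

$$
\sum_{k,l}\big(M_{kl}+\tfrac12\delta_{kl}\operatorname{tr}M\big)\partial_k\partial_lV=\mathcal P, \tag{17}
$$

where $\mathcal P$ is a real polynomial in $x$, $c$, $V$, $\nabla V$ and the derivatives of $\psi$ of order at most three.

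Suppose $M\neq0$ at a rational point. The matrix in (17) is then nonzero, since its trace is $2\operatorname{tr}M$. After rotating the axes by $0$, $\pi/4$ or $\pi/2$, we can solve (17) for $\partial_1^2V$. We can always solve (2) for $\partial_1^2\psi$.

Differentiate both equations repeatedly, and use induction on the order and on the number of factors $\partial_1$. All derivatives of $V$ up to order $n$ at the point become rational functions of $O(n)$ real numbers. These numbers are the $c_a$ and the derivatives containing at most one $\partial_1$, of $V$ up to order $n$ and of $\psi$ up to order $n+1$.

For large $n$, the $(n+1)(n+2)/2$ derivatives of $V$ thus lie in a fixed Lebesgue-null set. They form a nondegenerate Gaussian vector because $\hat w>0$, so this has probability zero. A countable union and continuity prove (16).

If the total densities agree, take $c=(1,1,-1,-1)$. Then $I=0$ says that $\rho^2-2(1-\delta)\rho_1\rho_2$ agrees for the two solutions. So the unordered pairs $\{\rho_1,\rho_2\}$ agree pointwise. After a possible exchange, the component densities agree on some open set.

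Next consider any two component functions with equal nonzero modulus on an open set. By (16), their velocities $v=\nabla\arg\psi_a-A$ satisfy $v_kv_l=v_k'v_l'$. On a smaller open set, $v'=v$ or $v'=-v$. Both have curl $-2\Omega\ne0$, so $v'=v$ and the phases differ by a constant. Components that vanish on an open set agree there trivially. Unique continuation now gives both assertions. ∎

**Lemma 4.** *Almost surely, each $H_B$ has a unique minimizer $\phi_B$ on $B^c$, up to equivalence.*

*Proof.* Let $W=w*\eta$, and let $Z_t$ be the Cameron–Martin density for $t\eta$. By (11),

$$
\mathbb E[F_{n,B}(tW)+F_{n,B}(-tW)-2F_{n,B}(0)]=\mathbb E\big[(Z_t-1)(F_{n,B}(0)-F_{n,B}(-tW))\big]=O(t^2).
$$

Replacing $W$ by a compactly supported $W'$ changes the left side by at most $Ct\|W-W'\|_*$.

Let $\omega$ be the oscillation of $\int_{B^c}W'\rho$ over the minimizers of $H_B$. Using these minimizers as trial states gives
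$$F_B(tW')+F_B(-tW')-2F_B(0)\le-t\omega .$$
Letting $n\to\infty$ and then $t\downarrow0$, we find $\mathbb E\omega\le C\|W-W'\|_*$, which can be made arbitrarily small. Taking a countable dense set of $W'$ shows that all minimizers have the same total density. Lemma 3 completes the proof. ∎

### C. Effect of a pinning network

Fix a typical $V$ and a disc $B$. Call a quantity *matched* if its conditional means given $V$ agree for the two signs. The minimizer $\phi_B$ obeys the magnetic Neumann condition on $\partial B$. By Lemma 1 and elliptic regularity, its $C^1$ norm there is bounded in terms of $V$ and $B$.

For a value $p\in\mathbb C^2$, with densities $\rho_j=|p_j|^2$, define

$$
m(p)=16\delta^2(1-\delta)^2\rho^2s^2\rho_1\rho_2\big[(2-\delta)^2s^2+4\delta^2\rho_1\rho_2\big].
$$

It vanishes exactly when $s\rho_1\rho_2=0$.

**Lemma 5.** *Let $y_0\in\partial B$. The two conditional laws of $\phi_B$, up to equivalence, agree on the set $m(\phi_B(y_0))>0$.*

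The proof draws on ideas from high-contrast media [19], thin superconducting networks [20] and higher-order linearization in inverse problems [21].

*Proof. Step 1: potentials produce arbitrary media.* Let $a,q,b$ be bounded measurable functions on $B$, with $q\ge0$ and $a,b$ bounded below by positive constants. Put

$$
G_{a,q,b}(\phi)=\min_{\chi=\phi\text{ on }\partial B}\int_B\big(a|D\chi|^2+q|\chi|^2+bU(\chi)\big).
$$

For smooth $f>0$ equal to one near $\partial B$, take

$$
W=\mathbf 1_B\Big(\frac{\Delta f}{2f}+\frac q{f^2}-V+\mu\Big).
$$

Substituting $\phi=f\chi$ in $B$ and integrating by parts gives $F(W)=\min(H_B+G_{f^2/2,q,f^4})$. This is matched by Lemma 2.

The quantity $\min(H_B+G_{a,q,b})$ is continuous when $a_k\to a$ in $L^1$ with a common positive lower bound, and $b_k\to b$ in the dual of $W^{1,1}(B)$. For the upper bound, use trial states that are smooth on $B$, which suffice by (10). For the lower bound, use weak lower semicontinuity and the fact that $U(\chi)$ is bounded in $W^{1,1}$ when $\chi$ is bounded in $H^1$. The minima are bounded in terms of $V$ and $B$, as a trial state vanishing on $B$ shows. So such limits remain matched.

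Every pair with $b\ge4a^2$ is such a limit. Take
$$f^4=4a^2+(b-4a^2)\mathbf 1_T/\lambda ,$$
where $T$ is a periodic family of stripes with area fraction $\lambda$. Then $\|f^2/2-a\|_1=O(\sqrt\lambda)$. As the period tends to zero, $f^4\to b$ weakly-$*$ in $L^\infty$, hence in the dual of $W^{1,1}$ by compact embedding. Approximate $f$ boundedly almost everywhere by smooth functions equal to one near $\partial B$, and take a diagonal sequence with $\lambda\to0$.

For any $G=G_{a,q,b}$ we have $\tau b\ge4\tau^2a^2$ for small $\tau>0$. So $\min(H_B+\tau G)$ is matched, as is its limit $\min H_B$. If $\phi_\tau$ minimizes $H_B+\tau G$, then

$$
0\le G(\phi_\tau)\le\frac{\min(H_B+\tau G)-\min H_B}{\tau}\le G(\phi_B).
$$

As $\tau\to0$, weak limits of $\phi_\tau$ minimize $H_B$. By Lemma 4 and lower semicontinuity, the quotient tends to $G(\phi_B)$. Thus $G_{a,q,b}(\phi_B)$ is matched.

*Step 2: media produce networks.* Draw a tree in $B$ with smooth edges that meet at distinct angles at the interior nodes. Its terminal edges, or legs, end perpendicularly on $\partial B$. Given positive numbers $\kappa_e,q_i,\beta_i$, choose the medium as follows.

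- On a tube of width $t$ around an edge $e$ of length $\ell_e$, put $a=\kappa_e\ell_e/t$.
- Around node $i$ take a disc of radius $Ct$, outside which the tubes are disjoint. On it put $a=1/t$, and take $q,b$ constant with integrals $q_i,\beta_i$.
- Wherever not yet specified, put $a=b=t$ and $q=0$.

As $t\to0$, $G_{a,q,b}(\phi_B)$ converges boundedly to

$$
\min_{\chi_i\in\mathbb C^2}\ \sum_e\kappa_e|\chi_{e+}-e^{i\alpha_e}\chi_{e-}|^2+\sum_i\big(q_i|\chi_i|^2+\beta_iU(\chi_i)\big). \tag{18}
$$

Here $e\pm$ are the ends of $e$, $\alpha_e=\int_eA\cdot dl$, and the terminal values are those of $\phi_B$.

For the upper bound, take $\chi$ constant on the node discs, covariantly linear along the tubes and covariantly constant across them. Matching at the ends and a Lipschitz extension cost $O(t)$. For the lower bound, bounded energy gives $\int|\nabla\chi|^2=O(t)$ on each node disc. By the Poincaré and trace inequalities, the values on the adjoining cross-sections approach the disc average in mean square. Now apply Cauchy–Schwarz along lines parallel to each edge and Jensen's inequality on the discs. Hence (18) is matched.

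*Step 3: networks measure moments.* Take a path of $n$ nodes, with two legs at each node and one extra leg at each end. Gauge away the phases along the path. Since $\Omega\neq0$, bending the legs varies their phases independently over open intervals.

Choose $q_i=1-\sum_{e\ni i}\kappa_e$. Apart from terms independent of the $\chi_i$ and linear in $\kappa$, the function in (18) becomes

$$
\sum_i\big(|\chi_i|^2+\beta_iU(\chi_i)\big)-2\sum_e\kappa_e\operatorname{Re}\chi_{e+}^\dagger\chi_{e-},
$$

with the leg phases absorbed into the terminal values. By strict convexity and the implicit function theorem, its minimum extends analytically to a neighbourhood of $\kappa=\beta=0$, uniformly for bounded terminal values. Every Taylor coefficient is therefore matched.

Iterate the critical-point equation. Exactly one tree term uses every edge and every quartic vertex once. So the coefficient of $\prod\kappa_e\prod\beta_i$ is a nonzero constant times

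$$
\operatorname{Re}\big[p^\dagger\,\mathcal T(u_1,v_1)\cdots\mathcal T(u_n,v_n)\,p'\big]. \tag{19}
$$

Here $p,p'$ are the terminal values at the two ends, $u_i,v_i$ are those at node $i$, and $\mathcal T(u,v)c$ is the third derivative of $g^{-1}(U_1\chi_1,U_2\chi_2)$ in the directions $u,v,c$. Explicitly, $\mathcal T(u,v)=X(u,v)+X(v,u)+Y(u,v)$, where

$$
X(u,v)=\begin{pmatrix}2u_1v_1^*+\delta u_2v_2^*&\delta u_1v_2^*\\ \delta u_2v_1^*&2u_2v_2^*+\delta u_1v_1^*\end{pmatrix},
$$

$$
(Y(u,v)c)_j=2u_jv_jc_j^*+\delta(u_1v_2+u_2v_1)c_{3-j}^* .
$$

Varying the phase of $p$ removes the real part in (19). The three terms at node $i$ have frequencies $(1,-1)$, $(-1,1)$ and $(1,1)$ in its two leg phases, with one overall sign change for each antilinear factor $Y$ to its left. The $3^n$ products thus have distinct frequencies, and each is matched separately.

Let $y_1,\dots,y_n$ be in circular order starting from $y_0$. Node $i$ may send one leg to $y_i$ on one side of the path. All other legs can run along the other side to a small arc around $y_0$, without crossings. Shrink this arc and put $p=\phi_B(y_0)$. By continuity,

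$$
p^\dagger M_1\cdots M_np\quad\text{is matched} \tag{20}
$$

whenever each $M_i$ is one of $X(p,p)$, $Y(p,p)$, $X(\phi_B(y_i),p)$ and $X(p,\phi_B(y_i))$. Consecutive $y_i$ may coincide.

*Step 4: these moments determine the law.* Choose the component phases so that $p_j\ge0$. In terms of Pauli matrices,

$$
X:=X(p,p)=\tfrac{2+\delta}2\rho+\tfrac{2-\delta}2s\,\sigma_z+\delta p_1p_2\sigma_x,
$$

and $Y(p,p)^2=P^2$ with $P=\rho+s\sigma_z+2\delta p_1p_2\sigma_x$. It follows that

$$
\Sigma:=[X,P^2]=4i\delta(1-\delta)\rho s\,p_1p_2\,\sigma_y,\qquad [X,\Sigma]^2=m(p)\mathbf 1 .
$$

For any $2\times2$ matrix $M$, we have $M\Sigma+\Sigma M=(\operatorname{tr}M)\Sigma+\operatorname{tr}(M\Sigma)\mathbf 1$, since $\Sigma$ is traceless. Therefore

$$
[X,M\Sigma+\Sigma M]\,[X,\Sigma]=m(p)(\operatorname{tr}M)\mathbf 1. \tag{21}
$$

Take $M$ among $\mathbf 1$, $X$, $P^2$, $X(u,p)$, $XX(u,p)$ and their adjoints, where $u=\phi_B(y)$ and $y\in\partial B$. The blocks (21) are scalars, so any product of them can be put in the circular order required by (20). Hence every nonempty product $\rho\prod_i(m\operatorname{tr}M_i)$ is matched. The variables $m\operatorname{tr}M$ are bounded, so they have the same joint law under the two conditional measures weighted by $\rho m$.

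With $z_j=u_jp_j^*$, direct calculation gives

$$
\operatorname{tr}X=(2+\delta)\rho,\qquad \operatorname{tr}P^2=4\rho^2-8(1-\delta^2)\rho_1\rho_2,
$$

$$
\operatorname{tr}X(u,p)=(2+\delta)(z_1+z_2),
$$

$$
\operatorname{tr}XX(u,p)=(4\delta+\delta^2)\rho(z_1+z_2)+4(1-\delta)(\rho_1z_1+\rho_2z_2).
$$

On $m>0$ the variables determine the weight $\rho m$, which can thus be divided out. Label the components so that $s>0$ at $y_0$. The first two traces determine $p$, and the last two determine $u=\phi_B(y)$ for every $y$.

These boundary values and the Neumann condition determine $\phi_B$. Indeed, the difference of two such solutions extends by zero into $B$, and unique continuation applies. An injective Borel map between standard Borel spaces has a Borel inverse on its image, so the laws of $\phi_B$ agree. ∎

## V. Effect of random impurities or disorder

### A. Uniqueness of the local statistics

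We first shrink $B$ to a rational point $x_0$, keeping $V$ fixed. By Lemma 1 and scaling, $\phi_B$ extends into $B$ with uniformly bounded local $H^1$ norm. Let $\phi$ be a weak limit.

We have $H_B(\phi_B)\le H_B(\psi)\to0$, and $e$ is locally bounded below. Lower semicontinuity gives $H_{B'}(\phi)\le C|B'|$ for each small disc $B'$ around $x_0$. Shrinking $B'$ gives $H(\phi)=0$, so $\phi$ is equivalent to $\psi$ by Lemma 4.

The boundary values converge too. Centre the coordinates and gauge at $x_0$, and let $\zeta$ be a fixed cutoff equal to one near it. The Neumann Green function for the exterior of a disc gives

$$
\phi_B(y_0)=\frac1{2\pi}\int_{B^c}\big(2\log|x-y_0|-\log|x|\big)\Delta(\zeta\phi_B)\,dx .
$$

The expression in parentheses tends to $\log|x|$ in $L^2_{\rm loc}$. By (2) and the Sobolev inequality, $\mathbf 1_{B^c}\Delta(\zeta\phi_B)$ is bounded in $L^2$, so it converges weakly to $\Delta(\zeta\phi)$. Thus $\phi_B(y_0)\to\phi(x_0)$.

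For any observable $O'$, apply Lemma 5 to $O'(\mathbf 1_{B^c}\phi_B)\min\{1,k\,m(\phi_B(y_0))\}$. Shrink $B$ and then let $k\to\infty$. The two conditional laws of the densities of $\psi$, up to exchange, agree on $m(\psi(x_0))>0$. Varying $x_0$, they agree on the set where $s\rho_1\rho_2\not\equiv0$.

If $s\rho_1\rho_2\equiv0$, one factor vanishes on an open set. By unique continuation and Lemma 3, $\psi$ is then equivalent to $(u,0)$ or to $(u,u)$.

In the first case, cut along $\partial\Lambda_L$ and replace the interior by $(u,u)/\sqrt2$. The energy density drops by $g(1-\delta)|u|^4/4$, at mean boundary cost $O(L)$. Minimality and stationarity force $u=0$ almost surely, which belongs to the second case.

For the second case, sample $\psi^+$ and $\psi^-$ independently given $V$. Their densities are jointly stationary. On the translation-invariant event that they are equivalent to $(u,u)$ and $(u',u')$, cut both and replace both interiors by $(u,u')$. The sum of the energy densities drops by
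$$g\delta(|u|^2-|u'|^2)^2 .$$
The mean boundary cost is again $O(L)$, so $|u|=|u'|$ almost surely on this event. The remaining parts of the two conditional laws have equal mass, and are therefore concentrated on the same pair of densities.

The two laws thus coincide, and (9) shows that $\varepsilon$ is differentiable at zero. For states as in part (a), the variational principle gives
$$h\bar O\ge\varepsilon(h)-\varepsilon(0)-o(1)$$
in probability. Letting $h\to0$ from both sides gives $\bar O\to\varepsilon'(0)$.

The construction of Sec. III B with $h_n=0$ produces a stationary ground state. Conversely, cutting any stationary ground state gives a state in $\Lambda_L$ with mean excess energy $O(L)$. Its mean of $O$ must then equal $\varepsilon'(0)$. This proves (a).

### B. Loss of orientational order and rounding of the transitions

Rotations preserve both the energy and the law of $V$. They therefore map stationary ground states to stationary ground states, and (a) gives isotropy.

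By (a) and the mean ergodic theorem, every translation-invariant function that is even under exchange is constant. The product of two odd invariant functions is even, so the odd ones span at most one dimension. If this space is nonzero, it contains a function with values $\pm1$. Rotations act on that function by a sign, and the sign is $+1$ because every rotation is a square. So all translation-invariant functions are rotation invariant, and are orthogonal to $\Psi$ when $k\ne0$.

The function $\langle\Psi_x\Psi_0^*\rangle$ is continuous, positive definite and radial. By Bochner's theorem,

$$
\langle\Psi_x\Psi_0^*\rangle=\int J_0(|\mathbf q||x|)\,d\nu(\mathbf q)\longrightarrow\nu(\{0\})\qquad(|x|\to\infty),
$$

with $\nu$ finite and rotation invariant. The limit is the squared norm of the projection of $\Psi$ onto the translation-invariant functions, which is zero. The spectral measure of each $\rho_j$ is likewise finite and rotation invariant, so it has no atom at $\mathbf q\ne0$. This proves (b).

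Now let the parameters converge within the allowed range. The corresponding stationary ground states are tight by Lemma 1. Minimality under compactly supported changes passes to the limit as in the proof of (10). By (a), every limit has the same law, so $\langle O\rangle$ is continuous. Lemma 1 also gives local $L^4$ compactness and uniform integrability, so $\langle\rho_1\rho_2\rangle$ and $\langle\rho\rangle$ are continuous.

Write $\varepsilon_\delta$ for the energy density at $h=0$. A cut stationary ground state is a trial state at any other coupling, so

$$
\varepsilon_{\delta'}\le\varepsilon_\delta+(\delta'-\delta)\,g\langle\rho_1\rho_2\rangle_\delta .
$$

A concave function with a continuous choice of supporting slopes is continuously differentiable. The same argument applies to $\mu$. This proves (c). ∎

### C. Harmonically trapped condensates

Write $\varepsilon_\mu$ and $\langle\cdot\rangle_\mu$ to display the chemical potential.

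**Corollary.** *Let $\psi_R$ be a ground state in the harmonic trap with $\omega_\perp^2-\Omega^2=2/R^2$ and particle numbers $N_1=N_2=n_0R^2$, where $n_0>0$. Let $\mu$ solve $-\pi\varepsilon_\mu=2n_0$. For continuous compactly supported $\gamma$, as $R\to\infty$,*

$$
R^{-2}\int\gamma(x/R)\,O_x(\psi_R)\,dx\to\int\gamma(y)\langle O\rangle_{\mu-|y|^2}\,dy
$$

*in probability.*

*Proof.* The function $\varepsilon_\mu$ is concave, tends to $-\infty$ as $\mu\to\infty$, and satisfies $0\ge\varepsilon_\mu\ge-\mathbb E(\mu-V)_+^2/g$. So $\mu$ exists and is unique. By (c),
$$\int\langle\rho\rangle_{\mu-|y|^2}\,dy=-\pi\varepsilon_\mu=2n_0 .$$

Consider the unconstrained functional $\int[e+|x|^2\rho/R^2+h\gamma(x/R)O_x]$. Cut the region $|x|\le KR$ into cells of side $L$ and freeze the slowly varying coefficients in each cell. Outside this region use the pointwise lower bound on the energy density, or the zero trial state. Let $R$, $L$ and $K$ tend to infinity in turn. By Sec. III A, the minimum divided by $R^2$ converges in probability to

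$$
\int\varepsilon_{\mu-|y|^2}(h\gamma(y))\,dy. \tag{22}
$$

At $h=0$, differentiability in $\mu$ shows that the glued cell minimizers contain $(2n_0+o(1))R^2$ particles. Exchanging the components in suitable cells equalizes their populations up to $o(R^2)$. Rescaling the amplitudes by $1+o(1)$ then meets the constraints at cost $o(R^2)$.

Hence $\psi_R$ is within $o(R^2)$ of the unconstrained minimum. The claim follows by differentiating (22) at $h=0$, as in Sec. V A. ∎

## VI. Summary, Conclusions and Future challenges

We have proved that arbitrarily weak Gaussian pinning leaves a miscible rotating binary BEC with a single, isotropic law of ground-state densities. In the thermodynamic limit the structure factor has no sixfold or fourfold anisotropy, and $g_6(r)\to0$ for each component. This holds at every rotational frequency and every $0<\delta<1$.

For this disorder, neither of the two melting steps seen in finite clouds [8] can become a change of spatial symmetry or a jump in a local average. Discontinuous structural transitions, such as the one in the clean lattice model [1,3], are also excluded. These conclusions are compatible with the simulations, because a small cloud can lie within one ordered domain.

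The proof relies on rare local configurations of the potential and gives no domain size or decay rate. In particular, it does not distinguish algebraic from exponential decay of $g_6$, and it does not exclude continuous transitions. Other open problems are the extension to bounded impurity amplitudes at finite spacing, to immiscible mixtures and to positive temperature.
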